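# A Short Derivation of the Reliability Function for Variable-length Block Codes with Feedback and Cost Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract**

A short proof is given of the theorem of Nakiboğlu and Gallager that determines the reliability function of variable-length block codes on a discrete memoryless channel with ideal feedback and an average cost constraint. The converse follows a single number, the a posteriori probability of the transmitted message, and cuts the transmission at the first time this number exceeds 1/2. It uses no entropy submartingales, Lagrange multipliers, tuned thresholds, or reduction to binary hypothesis testing. The same argument covers the channels with arbitrary alphabets treated by those authors, and their assumption about all codes is replaced by a single-letter condition that it implies.

## 1 Introduction

Feedback leaves the capacity of a discrete memoryless channel (DMC) unchanged [9], but when the decoding time may depend on the channel outputs, it changes the error exponent completely. Burnashev [2] showed in 1976 that the best exponent, normalized by the expected block length $\overline\tau$, is a linear function of the rate. Yamamoto and Itoh [11] achieved this exponent by following an ordinary codeword with an accept-or-reject signal. Nakiboğlu and Gallager [8] added a constraint $\mathcal P$ on the average cost and found the reliability function $E(R,\mathcal P)$, both for DMC's and for a class of channels with arbitrary alphabets. Their result, Theorems 1 and 4 of [8], is the subject of this paper.

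Nearly all of the difficulty is in the converse. The proof in [8] bounds the drifts of the conditional entropy of the message and of its logarithm. It then builds two submartingales with Lagrange multipliers and verifies the conditions for optional stopping of each.

The simplest earlier converse that we know is that of Berlin, Nakiboğlu, Rimoldi and Telatar [1], for DMC's without costs. It ends a first phase when some message reaches a posteriori probability $1-\delta$, with $\delta$ tuned to the error probability, and bounds the length of that phase with the entropy submartingale. It then divides the messages into two sets, neither too improbable, and applies a separately proved bound on sequential binary testing. Related lower bounds have been obtained through dynamic programming by Naghshvar and Javidi [6] and, to second order, through Rényi entropy by Yavas [13].

We keep the two phases of [1, 2, 8], but end the first when the a posteriori probability $p_n$ of the *transmitted* message exceeds $1/2$. Bayes' rule writes both $\ln p_n$ and $\ln(1-p_n)$ as sums of log-likelihood ratios. Averaging the first sum over phase 1 bounds the rate, and averaging the second over phase 2 bounds the exponent. The tuned threshold, the entropy submartingale, the division of the messages and the binary testing bound all disappear. The receiver cannot observe the end of this first phase, but the maximal inequality shows that this loses at most one nat. Costs need no separate treatment, because both bounds are expressed through the frequencies of the input letters in each phase.

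Several ingredients are borrowed. The same intermediate time is used by Yang, Pan, Antonini and Wesel [12] to bound from above the length of a particular code. The output distribution with the true message left out underlies the extrinsic Jensen–Shannon divergence of Naghshvar, Javidi and Wigger [7], and the a posteriori average of the drift in (17) below appears in [13]. The bound on a single step of the a posteriori probability is as in [1]. What we add is the use of this intermediate time in a converse.

Section 2 proves achievability with the codes of [11] and [8]; no novelty is claimed there. Section 3 contains the entire converse for DMC's, and Section 4 treats arbitrary alphabets. No lemma of [8] is used.

## 2 Achievability: Two-phase codes

### 2.1 Channel model, codes, and the exponent

The channel has finite input and output alphabets. Input $x$ produces output $y$ with probability $\psi_x(y)$ and has cost $\rho_x\ge0$, with $\min_x\rho_x=0$. As in Theorems 1 and 4 of [8], all $\psi_x(y)$ are positive.¹ Thus
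$$\mathbf F=\max_{x,x',y}\ln\frac{\psi_x(y)}{\psi_{x'}(y)}<\infty .$$

The message $\theta$ is uniform on $\{1,\dots,M\}$, $M\ge2$. All random choices of the code are collected in a variable $U$, independent of $\theta$ and known at both ends. The receiver's knowledge at time $n$ is $\mathcal F_n=\sigma(U,Y^n)$, and the transmitter's is $\mathcal G_n=\sigma(\theta,U,Y^n)$. A code assigns to each message $m$ an $\mathcal F_{n-1}$-measurable letter $X_n(m)$. The input is $X_n=X_n(\theta)$, and given $\mathcal G_{n-1}$ the output $Y_n$ has distribution $\psi_{X_n}$.

At a stopping time $\tau$ of $\{\mathcal F_n\}$, with $0<\overline\tau=\mathbf E[\tau]<\infty$, the receiver releases an $\mathcal F_\tau$-measurable decision $\hat\theta$. Some fixed letter is sent thereafter. The error probability is $P_e=\mathbf P[\hat\theta\ne\theta]$, and the energy is $S_\tau=\sum_{n\le\tau}\rho_{X_n}$.

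Let $D(\cdot\|\cdot)$ denote divergence, and let $D_x=\max_{x'}D(\psi_x\|\psi_{x'})$. For an input distribution $\phi$, with output distribution $\psi_\phi=\sum_x\phi(x)\psi_x$, define
$$\rho(\phi)=\sum_x\phi(x)\rho_x,\qquad I(\phi)=\sum_x\phi(x)D(\psi_x\|\psi_\phi),\qquad J(\phi)=\sum_x\phi(x)D_x, \tag{1}$$
$$\mathbf C(\mathcal P)=\max_{\rho(\phi)\le\mathcal P}I(\phi),\qquad \mathbf D(\mathcal P)=\max_{\rho(\phi)\le\mathcal P}J(\phi). \tag{2}$$
Both functions in (2) are non-negative, non-decreasing, concave and continuous.

Call a triple $(\eta,\mathcal P_1,\mathcal P_2)$, with $0\le\eta\le1$ and $\mathcal P_1,\mathcal P_2\ge0$, *feasible* for $(R,\mathcal P)$ if
$$\eta\,\mathbf C(\mathcal P_1)\ge R,\qquad \eta\mathcal P_1+(1-\eta)\mathcal P_2\le\mathcal P. \tag{3}$$
Its *value* is $(1-\eta)\mathbf D(\mathcal P_2)$. For $0\le R\le\mathbf C(\mathcal P)$, let
$$E(R,\mathcal P)=\sup_{\text{feasible triples}}(1-\eta)\,\mathbf D(\mathcal P_2). \tag{4}$$
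The following lemma, proved in the appendix, only serves to identify (4) with the exponent of [8].

**Lemma 1** *The function $E(R,\mathcal P)$ is concave, and it is continuous from the left in $R$. For $0<R<\mathbf C(\mathcal P)$,*
$$E(R,\mathcal P)=\sup_\eta\,(1-\eta)\,\mathbf D\!\left(\frac{\mathcal P-\eta\,\mathbf C^{-1}(R/\eta)}{1-\eta}\right), \tag{5}$$
*where $\mathbf C^{-1}(r)$ is the least power at which the capacity equals $r$, and $\eta$ ranges over the points of $(0,1)$ at which the expression is defined.*

¹ *When some transition probability is zero, error-free decoding is possible below capacity [8, Theorem 2], and there is no finite exponent to determine.*

### 2.2 A fixed-length code with erasures

We use the ordinary coding theorem without feedback [5, Theorem 7.3.2]. A proof that also covers Section 4 is recalled in the appendix.

**Lemma 2** *If $0<r<\mathbf C(\mathcal P_1)$, there is a $c>0$ such that, for all large $n$, some code of length $n$ has at least $e^{nr}$ codewords, each with energy at most $n\mathcal P_1$ and error probability at most $e^{-cn}$.*

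Fix $0<\delta<R\le\mathbf C(\mathcal P)$. Choose a feasible triple, a distribution $\phi$ with $\rho(\phi)\le\mathcal P_2$, and a partner $x'$ for each letter $x$, such that $d=\sum_x\phi(x)D(\psi_x\|\psi_{x'})$ satisfies $(1-\eta)d\ge E(R,\mathcal P)-\delta/4$. Since $R>0$, we have $\eta>0$.

Split a block of length $\ell$ as $\ell_1+\ell_2$, where $\ell_1$ is $\eta\ell$ rounded down if $\mathcal P_1\ge\mathcal P_2$ and rounded up otherwise. Then $\ell_1\mathcal P_1+\ell_2\mathcal P_2\le\ell\mathcal P$. The first $\ell_1$ symbols carry a code from Lemma 2 with $r=\mathbf C(\mathcal P_1)-\delta/2$, so that
$$\ln M\ge\ell(R-\delta/2)-O(1). \tag{6}$$

In the last $\ell_2$ symbols the transmitter sends an accept word if the receiver's tentative decision is right, and a reject word otherwise. The accept word contains each $x$ exactly $\lfloor\ell_2\phi(x)\rfloor$ times before being filled out with the cheapest letter in the support of $\phi$. Its energy is thus at most $\ell_2\mathcal P_2$. The reject word replaces each letter by its partner.

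Let $L$ be the log-likelihood ratio of accept to reject. The receiver releases its decision if $L\ge\ell_2(d-\delta/4)$, and erases otherwise. Under the reject word $\mathbf E[e^L]=1$. By Markov's inequality, each message therefore has error probability
$$\tilde P_e\le e^{-\ell_2(d-\delta/4)}\le\exp\{-\ell[E(R,\mathcal P)-\delta/2]+O(1)\}. \tag{7}$$

Under the accept word, $L$ is a sum of independent terms with finitely many distinct distributions and total mean $\ell_2d+O(1)$. If $\eta<1$, the Chernoff bound makes an erasure exponentially unlikely in $\ell$. If $\eta=1$, then $\ell_2=0$ and there are no erasures. The reject word has energy $O(\ell)$ and is sent with exponentially small probability. Hence, for some $\epsilon>0$ and all large $\ell$, the erasure probability and expected energy of each message satisfy
$$\tilde P_r\le e^{-2\epsilon\ell},\qquad \mathbf E[S_\ell\mid\theta]\le\ell\mathcal P+e^{-2\epsilon\ell}. \tag{8}$$

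### 2.3 Retransmission

After each erasure, let both ends start again with the same message. Given the message, the rounds are independent and identically distributed. The expected length, expected energy and error probability are therefore those of one round divided by $1-\tilde P_r$. With (6)–(8), this proves the following.

**Theorem 1** *Let $0<R\le\mathbf C(\mathcal P)$ and $\delta>0$. There is an $\epsilon>0$ such that, for every large enough integer $\ell$, some code has $\ell\le\overline\tau<\ell+1$, $M\ge e^{\overline\tau(R-\delta)}$, $\mathbf P[\tau>\ell]\le e^{-\epsilon\ell}$ and, for every message $m$,*
$$\mathbf P[\hat\theta\ne m\mid\theta=m]\le e^{-\overline\tau[E(R,\mathcal P)-\delta]},\qquad \mathbf E[S_\tau\mid\theta=m]\le\mathcal P\overline\tau+e^{-\epsilon\ell}. \tag{9}$$

## 3 The converse: following the transmitted message

### 3.1 Preliminaries

Fix any code. Let $p_n(m)=\mathbf P[\theta=m\mid\mathcal F_n]$ and $p_n=p_n(\theta)$, so that $p_0=1/M$ and $0<p_n<1$. The receiver's prediction of $Y_n$, and the same prediction with the true message left out, are
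$$q_n=\sum_m p_{n-1}(m)\,\psi_{X_n(m)},\qquad \tilde q_n=\sum_{m\ne\theta}\frac{p_{n-1}(m)}{1-p_{n-1}}\,\psi_{X_n(m)} .$$
Bayes' rule gives
$$\frac{p_n}{p_{n-1}}=\frac{\psi_{X_n}(Y_n)}{q_n(Y_n)},\qquad \frac{1-p_n}{1-p_{n-1}}=\frac{\tilde q_n(Y_n)}{q_n(Y_n)}. \tag{10}$$

At the decoding time,
$$\mathbf E[-\ln p_\tau]\le\ln2+P_e\ln M,\qquad \mathbf E[1-p_\tau]\le2P_e. \tag{11}$$
The first of these is Fano's inequality, since its left side is the conditional entropy of $\theta$ given $\mathcal F_\tau$. The second is the nearest-neighbor bound of Cover and Hart [4]. It follows by averaging
$$\mathbf E[p_\tau\mid\mathcal F_\tau]=\sum_mp_\tau(m)^2\ge p_\tau(\hat\theta)^2\ge2p_\tau(\hat\theta)-1$$
and using $\mathbf E[p_\tau(\hat\theta)]=1-P_e$.

Now define
$$\tau_1=\min\{n:\ p_n>1/2\ \text{ or }\ n=\tau\},\qquad \eta=\mathbf E[\tau_1]/\overline\tau. \tag{12}$$
The two phases are the sets of times $T_1=\{n:0<n\le\tau_1\}$ and $T_2=\{n:\tau_1<n\le\tau\}$. Their expected lengths are $\eta\overline\tau$ and $(1-\eta)\overline\tau$. Let $\phi_i(x)$ be the expected number of uses of $x$ in phase $i$, divided by the expected length of that phase. (If that length is 0, let $\phi_i$ be any point mass.) Then, for any function $f$ of the input letter,
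$$\mathbf E\sum_{n\in T_i}f(X_n)=\mathbf E|T_i|\,\sum_x\phi_i(x)f(x). \tag{13}$$

The event $\{n\in T_i\}$ belongs to $\mathcal G_{n-1}$. Taking expectations term by term therefore gives Wald's identity,
$$\mathbf E\sum_{n\in T_i}Z_n=\mathbf E\sum_{n\in T_i}\mathbf E[Z_n\mid\mathcal G_{n-1}]\qquad\text{whenever}\quad \mathbf E\sum_{n\le\tau}|Z_n|<\infty. \tag{14}$$
In both uses below, $Z_n$ is the logarithm of a ratio of two mixtures of the $\psi_x$. Thus $|Z_n|\le\mathbf F$, and the condition holds.

### 3.2 The first phase bounds the rate

By the first equation in (10),
$$\ln(Mp_{\tau_1})=\sum_{n\in T_1}\ln\frac{\psi_{X_n}(Y_n)}{\psi_{\phi_1}(Y_n)}+\ln V_{\tau_1},\qquad\text{where}\quad V_n=\prod_{k=1}^n\frac{\psi_{\phi_1}(Y_k)}{q_k(Y_k)}. \tag{15}$$
The $n$th term of the sum has conditional mean $D(\psi_{X_n}\|\psi_{\phi_1})$ given $\mathcal G_{n-1}$. By (14) and (13), the sum has expectation $\eta\overline\tau I(\phi_1)$.

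Since $q_n$ is the distribution of $Y_n$ given $\mathcal F_{n-1}$, the sequence $V_n$ is a non-negative martingale in $\{\mathcal F_n\}$ with $V_0=1$. Ville's maximal inequality [10] states that any such martingale satisfies $\mathbf P[\sup_nV_n\ge e^t]\le e^{-t}$. Integrating over $t\ge0$ gives $\mathbf E[\sup_n\ln V_n]\le1$. This bounds the last term of (15), even though $\tau_1$ need not be a stopping time of $\{\mathcal F_n\}$.

Finally $p_{\tau_1}\ge p_\tau/2$, because either $p_{\tau_1}>1/2$ or $\tau_1=\tau$. Taking expectations in (15) and using (11),
$$\eta\overline\tau\,I(\phi_1)\ \ge\ \ln M+\mathbf E[\ln p_\tau]-\ln2-1\ \ge\ (1-P_e)\ln M-3. \tag{16}$$

### 3.3 The second phase bounds the exponent

Let $\Delta_n=\ln(1-p_{n-1})-\ln(1-p_n)$. By the second equation in (10), $\Delta_n=\ln[q_n(Y_n)/\tilde q_n(Y_n)]$. Hence
$$\mathbf E[\Delta_n\mid\mathcal G_{n-1}]=D(\psi_{X_n}\|\tilde q_n)-D(\psi_{X_n}\|q_n)\le D_{X_n}, \tag{17}$$
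since divergence is non-negative and is convex in its second argument. Summing over $T_2$ with (14) and (13),
$$(1-\eta)\overline\tau\,J(\phi_2)\ge\mathbf E[\ln(1-p_{\tau_1})]-\mathbf E[\ln(1-p_\tau)]. \tag{18}$$

By Jensen's inequality and (11), $\mathbf E[\ln(1-p_\tau)]\le\ln(2P_e)$. Also, $p_n\le1/2$ for $n=0$ and for all $n<\tau_1$, while $\Delta_n\le\mathbf F$. Therefore
$$\ln(1-p_{\tau_1})\ge-\ln2-\mathbf F. \tag{19}$$
The right side of (18) is thus at least $-\ln P_e-\mathbf F-\ln4$.

### 3.4 Combining the phases

These two bounds, together with (13) for $f(x)=\rho_x$, establish the following.

**Theorem 2** *For every code there are $\eta\in[0,1]$ and input distributions $\phi_1,\phi_2$ such that*
$$\eta\rho(\phi_1)+(1-\eta)\rho(\phi_2)=\frac{\mathbf E[S_\tau]}{\overline\tau}, \tag{20}$$
$$\eta\,I(\phi_1)\ge\frac{(1-P_e)\ln M-3}{\overline\tau}, \tag{21}$$
$$(1-\eta)\,J(\phi_2)\ge\frac{-\ln P_e-\mathbf F-2}{\overline\tau}. \tag{22}$$

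Up to vanishing terms, these are the constraints (3) and the objective (4).

**Theorem 3** *Let $\mathcal P\ge0$, $0\le R\le\mathbf C(\mathcal P)$ and $\delta>0$. There is a $\gamma>0$ such that every code with $\overline\tau\ge1/\gamma$, $\mathbf E[S_\tau]\le(\mathcal P+\gamma)\overline\tau$ and $M\ge e^{\overline\tau(R-\gamma)}$ satisfies*
$$P_e\ge\exp\{-\overline\tau[E(R,\mathcal P)+\delta]\}. \tag{23}$$

**Proof:** Otherwise there is a code violating (23) for each $\gamma=1,\frac12,\frac13,\dots$. Along this sequence $\overline\tau\to\infty$ and $P_e\to0$. The points $(\eta,\phi_1,\phi_2)$ of Theorem 2 lie in a compact set, so a subsequence converges. Since $\rho$, $I$ and $J$ are continuous, (20) and (21) show that the limiting triple $(\eta,\rho(\phi_1),\rho(\phi_2))$ is feasible for $(R,\mathcal P)$. By (22) its value is at least $E(R,\mathcal P)+\delta$, contradicting (4). **QED**

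Theorem 4 of [8] asserts (23), for large $\overline\tau$, under the more restrictive conditions $\mathbf E[S_\tau]\le\mathcal P\overline\tau+\delta$ and $M\ge e^{\overline\tau(R+\delta)}$. It is therefore contained in Theorem 3.

## 4 Extension to Arbitrary Alphabets

### 4.1 Assumptions and result

Now let the alphabets be arbitrary, and let $\psi_x$ be a density with respect to a fixed measure $\nu$. The costs are finite, with infimum 0. Sums over letters become integrals and maxima become suprema; as in [8], the functions being integrated are taken to be measurable. If no letter has cost 0, all powers are restricted to be positive. The exponent is again defined by (4).

Two assumptions are made in [8]. The first is that $\sup\{D_x:\rho_x\le\mathcal P\}$ is finite and grows at most linearly in $\mathcal P$. An equivalent form is the following.

**Assumption 1** *There is a $K<\infty$ with $D_x\le K(1+\rho_x)$ for all $x$.*

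The second concerns the entropy $\mathcal H_n$ of the distribution $p_n(\cdot)$. Write $[v]_{(a)}=v\,\mathbb I\{v\ge a\}$.

**Assumption 2** *There is a function $\xi$, with $\xi(a)\to0$ as $a\to\infty$, such that for every code, every $n$ and every $a>0$,*
$$\mathbf E\big[[\ln\mathcal H_n-\ln\mathcal H_{n+1}]_{(a)}\,\big|\,\mathcal F_n\big]\le\xi(a)\big(1+\mathbf E[\rho_{X_{n+1}}\mid\mathcal F_n]\big). \tag{24}$$

We need only a single-letter consequence of it, which comes from applying (24) to repetition codes.

**Lemma 3** *Under Assumptions 1 and 2, for all $x,x'$ and all $a>0$,*
$$\int\psi_x\Big(\ln\frac{\psi_x}{\psi_{x'}}-a\Big)^{+}d\nu\le\xi(a)(1+\rho_x). \tag{25}$$

**Theorem 4** *Suppose that Assumption 1 holds.*

*(a) Theorem 1 remains true.*

*(b) Suppose also that (25) holds with $\xi(a)\to0$. Let $\mathcal P>0$, or let $\mathcal P=0$ with $\mathbf C$ and $\mathbf D$ continuous at 0. Let $0\le R\le\mathbf C(\mathcal P)$ and $\delta>0$. Then, for all large enough $\overline\tau$, every code with $\mathbf E[S_\tau]\le\mathcal P\overline\tau+\delta$ and $M\ge e^{\overline\tau(R+\delta)}$ satisfies (23).*

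Both are proved in the appendix.² The only substantial change to Section 3 is in (19), where (25) takes the place of $\mathbf F$.

² *At $R=\mathbf C(\mathcal P)$, the exponent is defined in [8] as the limit from the left, which is at least (4). Part (b) then holds a fortiori. Part (a) follows by using rate $R-\delta/2$ and tolerance $\delta/2$.*

### 4.2 Discussion

Condition (25) is easy to check. On the additive Gaussian noise channel with an amplitude constraint, the log-likelihood ratios are Gaussian with bounded means and variances, so both Assumption 1 and (25) hold for any cost function.

The continuity condition at $\mathcal P=0$ is automatic for DMC's. It is not stated in [8], but for infinite alphabets the conclusion can fail without it. Consider a channel with binary output, having one free pair of inputs with crossover probability $0.4$ and, for each $k\ge1$, a pair of cost $1/k$ with crossover probability $0.1$. Here $E(R,0)$ is the exponent of the noisier pair, yet any energy allowance $\delta>0$ lets a code use one of the better pairs throughout.

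## 5 Conclusions

Theorems 1 and 3 show that $E(R,\mathcal P)$ is the reliability function for DMC's, and Theorem 4 does the same for the wider class of channels in [8]. The converse attaches to an arbitrary code the parameters that define the two-phase codes of Section 2: a fraction of time $\eta$ and an input distribution for each phase.

The shorter proof is also accurate at finite lengths. Without a cost constraint, write $\mathbf C=\max_\phi I(\phi)>0$ and $\mathbf D=\max_xD_x$. Theorem 2 then gives
$$\overline\tau\ge\frac{(1-P_e)\ln M-3}{\mathbf C}+\frac{-\ln P_e-\mathbf F-2}{\mathbf D}.$$
The loss of $\ln(\ln M-\ln P_e+1)$ in [8, Eq. (36)] does not appear. For channels with binary input and output, the codes of [12] meet this bound to within an additive constant when $P_e<1/2$ and $P_e\ln M$ is bounded.

## A Proofs

**Proof of Lemma 1:**

Consider the points $(R,\mathcal P,e)$ for which some triple satisfies (3) and has value at least $e$. They form the union of all segments joining the two convex sets
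$$\{(r,p,e):p\ge0,\ r\le\mathbf C(p),\ e\le0\}\quad\text{and}\quad\{(r,p,e):p\ge0,\ r\le0,\ e\le\mathbf D(p)\}.$$
Such a union is convex, so $E$ is concave.

The function $E$ is non-increasing in $R$. In (4) we may take $\mathcal P_1,\mathcal P_2\le\max_x\rho_x$, so optimal triples for rates increasing to $R$ have a limit point. That point is feasible for $R$, which gives continuity from the left.

Each $\eta$ in (5) yields a feasible triple with the displayed value. Conversely, take a feasible triple with $\eta<1$. Such triples exist when $R<\mathbf C(\mathcal P)$, and those with $\eta=1$ have value 0. If $\eta\mathbf C(0)>R$, lower $\eta$ to $R/\mathbf C(0)$. Then lower $\mathcal P_1$ to $\mathbf C^{-1}(R/\eta)$ and give all remaining energy to phase 2. The result has the form in (5). Its value has not decreased, because $t\mathbf D(A/t)$ is non-decreasing in both $t$ and $A$. **QED**

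**Proof of Lemma 2, for any channel satisfying Assumption 1:**

We use the Chernoff bound in the following form. If $Z$ has finite mean and $\mathbf E[e^{-Z}]<\infty$, then for any $b<\mathbf E[Z]$, the probability that $n$ independent copies sum to at most $nb$ decays exponentially in $n$. A log-likelihood ratio has $\mathbf E[e^{-Z}]\le1$ under the distribution in its numerator.

Choose $\phi$ and $r'$ with $r<r'<I(\phi)$, and with either $\rho(\phi)<\mathcal P_1$ or $\rho(\phi)=0$. This is possible because the concave function $\mathbf C$ is continuous at positive powers. Let $M=\lceil e^{nr}\rceil$. Draw $2M$ codewords independently from $\phi^n$ conditioned on having energy at most $n\mathcal P_1$, an event of probability at least $1/2$ for large $n$.

Decode to the unique codeword for which $\sum_k\ln[\psi_{x_k}(y_k)/\psi_\phi(y_k)]>nr'$, if there is one. Without the conditioning, the true codeword fails this test with exponentially small probability, by the Chernoff bound. Any other given codeword passes it with probability at most $e^{-nr'}$, by Markov's inequality. The conditioning multiplies these probabilities by at most 2 and 4 respectively. Some code therefore has exponentially small average error probability, and we keep the better half of its codewords. **QED**

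**Proof of Lemma 3:**

We may assume that $\psi_x$ and $\psi_{x'}$ are different distributions. By Assumption 1 they are mutually absolutely continuous; let $L=\ln(\psi_x/\psi_{x'})$. Take $M=2$, and always send $x$ for message 1 and $x'$ for message 2. Put $u_n=p_n(2)$, and let $h$ be the binary entropy. Then $\ln\mathcal H_n-\ln\mathcal H_{n+1}=g(u_n,Y_{n+1})$, where
$$g(u,y)=\ln h(u)-\ln h\!\left(\frac{u}{u+(1-u)e^{L(y)}}\right).$$
Since $h(u)\sim u\ln(1/u)$, we have $g(u,y)\to L(y)$ as $u\to0$.

Given $\mathcal F_n$, the density of $Y_{n+1}$ is at least $(1-u_n)\psi_x$. Hence (24) implies that, almost surely, for all $n$,
$$(1-u_n)\int\psi_x\,[g(u_n,\cdot)]_{(a)}\,d\nu\le\xi(a)(1+\rho_x+u_n\rho_{x'}).$$
Given $\theta=1$, the strong law of large numbers shows that $0<u_n\to0$ almost surely. Fatou's lemma along one such sample path gives $\int\psi_xL\,\mathbb I\{L>a\}\,d\nu\le\xi(a)(1+\rho_x)$, which implies (25). **QED**

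**Proof of Theorem 4:**

(a) The point $(\rho(\phi),J(\phi))$ is the mean of an integrable random vector in the plane, so it lies in the convex hull of the points $(\rho_x,D_x)$. The distribution $\phi$ of Section 2.2 can thus be given finite support. The accept and reject words then use a fixed finite set of letters. With Lemma 2 and the Chernoff bound as given above, Sections 2.2 and 2.3 apply unchanged.

(b) The $\psi_x$ are mutually absolutely continuous, so $0<p_n<1$ and (10) still hold almost surely. Section 3 used the finiteness of the alphabets in three other places.

*The condition in (14).* Let $q$ be any mixture of the channel's output densities. The negative part of $\ln(\psi_x/q)$ is at most $q/\psi_x$, so
$$\int\psi_x\Big|\ln\frac{\psi_x}{q}\Big|\,d\nu\le D(\psi_x\|q)+2\le K(1+\rho_x)+2 .$$
Each term of the sum in (15) is such a log-ratio, and $\Delta_n$ is the difference of two. In both cases $\mathbf E\sum_{n\le\tau}|Z_n|$ is at most a constant times $\overline\tau+\mathbf E[S_\tau]$, which is finite.

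*The last step of phase 1.* We truncate, as is done for the logarithm of the entropy in [3, 8]. For any $a>0$,
$$-\ln(1-p_{\tau_1})\le\ln2+a+\sum_{n\in T_1}(\Delta_n-a)^+ .$$
Since $q_n=p_{n-1}\psi_{X_n}+(1-p_{n-1})\tilde q_n\le\max(\psi_{X_n},\tilde q_n)$,
$$(\Delta_n-a)^+\le\Big(\ln\frac{\psi_{X_n}(Y_n)}{\tilde q_n(Y_n)}-a\Big)^+ .$$
The right side is convex in $\tilde q_n(Y_n)$, so by (25) its conditional mean given $\mathcal G_{n-1}$ is at most $\xi(a)(1+\rho_{X_n})$. Thus (19) holds in expectation with $\mathbf F$ replaced by $a+\xi(a)(\overline\tau+\mathbf E[S_\tau])$, and Theorem 2 holds with the same replacement.

*The passage to the limit.* Note that $E(R,\mathcal P)\le K(1+\mathcal P)<\infty$. Fix $a$ with $\xi(a)(1+\mathcal P)\le\delta/4$. Suppose that a code meets the conditions of part (b) but violates (23). Put $\mathcal P_i=\rho(\phi_i)$ and $s=\delta/\overline\tau$. If $\overline\tau$ is large, the modified Theorem 2 gives
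$$\eta\mathbf C(\mathcal P_1)\ge R+\frac\delta2,\qquad(1-\eta)\mathbf D(\mathcal P_2)\ge E(R,\mathcal P)+\frac\delta2,\qquad\eta\mathcal P_1+(1-\eta)\mathcal P_2\le\mathcal P+s .$$

If $\mathcal P>0$, multiply $\mathcal P_1$ and $\mathcal P_2$ by $\lambda=\mathcal P/(\mathcal P+s)$. By concavity and non-negativity, $\mathbf C(\lambda\mathcal P_1)\ge\lambda\mathbf C(\mathcal P_1)$ and $\mathbf D(\lambda\mathcal P_2)\ge\lambda\mathbf D(\mathcal P_2)$.

If $\mathcal P=0$, replace both powers by 0. By concavity, the rate falls by
$$\eta[\mathbf C(\mathcal P_1)-\mathbf C(0)]\le\mathbf C(\eta\mathcal P_1)-\mathbf C(0)\le\mathbf C(s)-\mathbf C(0),$$
and the value likewise falls by at most $\mathbf D(s)-\mathbf D(0)$.

In either case, once $s$ is small enough, the new triple is feasible for $(R,\mathcal P)$ and has value greater than $E(R,\mathcal P)$. This contradicts (4). **QED**
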